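# Exact hyperuniformity classes and a universal jump of charge fluctuations in a generalized Aubry–André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the long-range charge fluctuations in the gapless ground states of the generalized Aubry–André model. For badly approximable frequencies, including the golden mean, we prove that the charge distribution is hyperuniform for every potential strength, shape and filling. Its variance grows at most logarithmically, even at the mobility edge. When the states at the Fermi energy are extended, the distribution is of class I and its infrared weight is exponentially small. When they are localized, the variance equals, up to a bounded term, that of a classical sequence fixed by the filling and the frequency alone. The coefficient of the logarithm therefore jumps at the mobility edge by a universal amount, which is $2/[27\sqrt5\ln\frac{1+\sqrt5}{2}]$ for the golden mean at filling $2/3$. We also find fillings at which a gapless localized state belongs to none of the three standard classes.

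## I. INTRODUCTION

Ground states with the same symmetry and topology can still differ in how evenly they spread their charge. Hyperuniformity (HU) [1] measures this through the variance $\sigma^2(R)$ of the charge in a window of radius $R$. In one dimension, a bounded variance defines class I, logarithmic growth class II, and a sublinear power law class III. Which class does a given Fermi sea belong to? Does the size of its fluctuations depend on the details of the Hamiltonian?

Sakai, Arita and Ohtsuki found numerically that the class changes at the localization transition of the Aubry–André model [2,3]. Xiang, Jeon and Sakai [4] extended this to the generalized Aubry–André (GAA) model [5], which has a mobility edge. From finite chains at selected parameters, they inferred that the charge is always hyperuniform. They found class I when the Fermi energy lies in a gap or among extended states, and class II when it lies among localized or critical states.

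The closest analytic work is that of Jeon and Sakai [6]. They proved class I for gapped phases. For gapless phases, they related the infrared exponent to the irrationality exponent of the frequency, assuming upper and lower bounds on the Fourier coefficients of the charge profile. Those bounds were not derived from the Hamiltonian, so the gapless classification remained conditional.

In this paper, we derive the Fourier coefficients in the gapless phases of the GAA model, with no restriction on coupling or filling. Table I lists the consequences. At the mobility edge itself we obtain only an upper bound.

**Table I.** Classification for the golden-mean frequency. Here $\bar B$ is the running average of $\sigma^2$ and $\nu$ is the filling.

| States at the Fermi energy | Numerical finding [4] | Proved here |
|---|---|---|
| Extended | Class I | Class I, with exponentially small infrared weight |
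| Critical | Class II | $\sigma^2=O(\ln R)$ |
| Localized, rational or almost every $\nu$ | Class II | $\bar B\sim b(\nu)\ln R$, with $b$ explicit and independent of the potential parameters |
| Localized, a residual set of $\nu$ | Not resolved | Hyperuniform, but not of class I, II or III |

Section II sets up the model and lists the published results that we use. Sections III A and III B derive two single-particle bounds and then the Fourier coefficients. Sections III C and III D give the classification and the universal jump. We discuss the results in Sec. IV and conclude in Sec. V.

## II. MODEL AND METHODS

### A. Generalized Aubry–André model

On the infinite chain, the single-particle Hamiltonian is

$$
H_\theta=T+v,\qquad v(\theta)=\frac{\lambda\cos2\pi\theta}{1-\alpha\cos2\pi\theta},\qquad |\alpha|<1. \tag{1}
$$

Here $(T\psi)_j=\psi_{j+1}+\psi_{j-1}$, and a function $f$ of the phase also denotes the diagonal operator with entries $f(\theta+j\beta)$. Shifting $\theta$ by $1/2$ reverses the signs of both $\lambda$ and $\alpha$, so we take $\lambda>0$.

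For real $x$, let $\|x\|$ be the distance to the nearest integer. The irrational frequency $\beta$ is *Diophantine* if $\|m\beta\|\ge cm^{-\tau}$ for all $m\ge1$ and some $\tau$. It is *badly approximable* if one can take $\tau=1$.

The positive constants $C$ and $c$ may change from line to line. They depend only on $\lambda,\alpha,\beta$ and the Fermi energy $E_F$. Phase integrals run over one period.

### B. Lyapunov exponent and density of states

Let $\Sigma$ be the spectrum and $\mathcal N$ the integrated density of states, which is continuous. The filling is $\nu=\mathcal N(E_F)$. The Lyapunov exponent is given by the Thouless formula, $L(E_F)=\int\ln|E-E_F|\,d\mathcal N(E)$. We define

$$
\mu=\lambda+\alpha E_F,\qquad
\Lambda=\int\ln|\mu-2\alpha\cos2\pi x|\,dx-\ln\bigl(1+\sqrt{1-\alpha^2}\bigr). \tag{2}
$$

The integral equals $\ln[(\mu+\sqrt{\mu^2-4\alpha^2})/2]$ for $\mu\ge2|\alpha|$, and $\ln|\alpha|$ for $|\mu|\le2|\alpha|$. Since $\lambda+\alpha v>0$, we have $\mu>-2|\alpha|$ on $\Sigma$. Hence $\Lambda$ has the sign of $\mu-2$, and $\mu=2$ is the mobility edge [5].

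We use two published results, valid for Diophantine $\beta$ and $E_F\in\Sigma$.

**(F1)** If $\mu>2$, then $L(E_F)=\Lambda$. If $\mu<2$, then $E_F$ is subcritical, meaning that the Lyapunov exponent vanishes in a strip of complex phases [7]. These are the localized and extended regimes, respectively.

**(F2)** If $\mu\ne2$, there is $s\in(0,1)$ such that $\mathcal N(E_F+y)-\mathcal N(E_F-y)\le Cy^s$ for all $y>0$. For $\mu>2$, this is Hölder continuity at positive Lyapunov exponent [8]. For $\mu<2$, subcritical energies are almost reducible [9], and spectral measures are $1/2$-Hölder near such energies [10].

### C. Charge density distribution

Let $\rho(\theta)$ be the diagonal element at site 0 of the projector onto $H_\theta<E_F$. The charge density is $n_j=\rho(\theta+j\beta)$. The profile $\rho$ is even, so its Fourier coefficients $\rho_m=\rho_{-m}$ are real.

Throughout, $z=E_F+iy$ with $y>0$. Put $G_\theta=(H_\theta-z)^{-1}$, and let $\hat G_m$ be the $m$th Fourier coefficient of the even function $G_\theta(0,0)$. Since $\mathcal N$ is continuous, $E_F$ is an eigenvalue only for a null set of phases. The identity $\operatorname{sgn}E=\frac2\pi\int_0^\infty\frac{E\,dy}{E^2+y^2}$ then gives

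$$
\rho_m=-\frac1\pi\int_0^\infty\operatorname{Re}\hat G_m\,dy\qquad(m\ge1). \tag{3}
$$

For any fixed $y_0>0$ and $m\ge1$,

$$
|\hat G_m|\le Cy^{-2}e^{-cm}\qquad(y\ge y_0). \tag{4}
$$

Indeed, $G_\theta(0,0)$ is analytic in a strip where $|\operatorname{Im}v|\le y_0/2$, and it equals $-1/z+O(y^{-2})$ there. If $E_F$ lies in a gap, the same argument works down to $y=0$ and gives $|\rho_m|\le Ce^{-cm}$, as shown in Ref. [6].

For small $y$, (F2) gives

$$
|\hat G_m|\le\int\frac{d\mathcal N(E)}{|E-z|}\le Cy^{s-1}\qquad(m\ge0,\ \mu\ne2). \tag{5}
$$

### D. Hyperuniformity

Let $\sigma^2(R)$ be the variance of $\sum_{|j-r_c|\le R}n_j$ over real window centers $r_c$, and let $\bar B(R)=R^{-1}\int_0^R\sigma^2(R')\,dR'$. As in Ref. [4], classes I, II and III mean that $\bar B$ converges, grows as $\ln R$, and grows as a sublinear power, respectively.

The function $\rho$ is bounded, and it is continuous wherever $E_F$ is not an eigenvalue. It is therefore Riemann integrable. Averages along the chain thus equal phase averages for every $\theta$, including the value $\theta=0$ used in Ref. [4].

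By Parseval's identity, the charge on $\ell$ consecutive sites has variance

$$
\sigma_\ell^2=2\sum_{m\ge1}\rho_m^2\,\frac{\sin^2\pi\ell m\beta}{\sin^2\pi m\beta}. \tag{6}
$$

For $2R=\ell+f$ with $0\le f<1$, the window holds $\ell+1$ sites with probability $f$ and $\ell$ sites otherwise. Hence

$$
\sigma^2(R)=(1-f)\sigma_\ell^2+f\sigma_{\ell+1}^2+\nu^2f(1-f). \tag{7}
$$

Up to normalization, the integrated intensity $Z(k)$ is the sum of $\rho_m^2$ over $m\ge1$ with $2\pi\|m\beta\|\le k$.

### E. Dual chain

We use Aubry duality [3]. Let $(S\psi)_j=\psi_{j+1}$, and let $U$ be the diagonal operator $e^{2\pi i\theta}$. The substitution $U\to S$, $S\to U^{-1}$ preserves both the relation $SU=e^{2\pi i\beta}US$ and the phase-averaged diagonal element of every monomial. It maps $H$ to

$$
\tilde H_x=2\cos2\pi x+\tfrac\lambda2T\bigl(1-\tfrac\alpha2T\bigr)^{-1}.
$$

Let $\tilde G_x=(\tilde H_x-z)^{-1}$. Expanding at large $|z|$ and continuing analytically, we obtain

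$$
\int e^{-2\pi im\theta}G_\theta(0,n)\,d\theta=e^{2\pi imn\beta}\int e^{2\pi inx}\tilde G_x(0,m)\,dx. \tag{8}
$$

In particular, $\hat G_m=\int\tilde G_x(j,j+m)\,dx$ for every $j$.

The dual model reduces to a nearest-neighbor chain, which is the generalized self-duality of Ref. [5]. Define

$$
a=2\cos2\pi x-z,\qquad d=\lambda-\alpha a,\qquad W=2a/d,\qquad K_x=(T+W)^{-1}.
$$

One checks that $(1-\frac\alpha2T)(\tilde H_x-z)=\frac12(T+W)d$ and $1-\frac\alpha2T=\frac\lambda d-\frac\alpha2(T+W)$. Therefore

$$
\tilde G_x=2\lambda\,d^{-1}K_x\,d^{-1}-\alpha\,d^{-1}. \tag{9}
$$

We have $\partial_zW=-2\lambda/d^2$ and $\operatorname{Im}W=-2\lambda y/|d|^2$. For $y\le1$, we also have $cy\le|d|\le C$. Thus $T+W$ and its restrictions to intervals have inverses of norm at most $C/y$.

For $j\le k$, an element of a tridiagonal resolvent is a function of $j$ times a function of $k$. By Eq. (9), the block of $\tilde G_x$ with rows $j\le m$ and columns $k>m$ therefore has rank one. Its norm is at most $1/y$.

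For any matrix, the moduli of entries in distinct rows and columns sum to at most the trace norm. Applying this to the entries $(j,j+m)$ with $1\le j\le m$ gives

$$
|\hat G_m|\le\frac1{my}. \tag{10}
$$

## III. RESULTS

### A. Bounds on single-particle propagation

We first show that, away from the mobility edge, one of the two chains has a decay rate that stays positive as $y\to0$. The proof combines Herman's leading-coefficient argument [11] with interpolation along an orbit, in the spirit of Jitomirskaya [12].

**Lemma 1.** *Let $\beta$ be Diophantine and $E_F\in\Sigma$. There is $y_0\in(0,1/e)$ such that, for $y\le y_0$, all $n$ and all phases,*

$$
\begin{aligned}
|G_\theta(0,n)|&\le Cy^{-2}e^{-c|n|}\qquad\text{if }\mu>2,\\
|K_x(0,n)|&\le Cy^{-2}e^{-c|n|}\qquad\text{if }\mu<2.
\end{aligned}
$$

*Proof.* By symmetry, it suffices to take $n$ large and positive. Let $V=v-z$ in the first case and $V=W$ in the second.

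Take an interval $I\subset[1,n-1]$ and apply the resolvent identity at its two ends. The corner element of the inverse of $(T+V)_I$ has modulus $1/|\det(T+V)_I|$, so

$$
|(T+V)^{-1}(0,n)|\le\frac{Cy^{-2}}{|\det(T+V)_I|}. \tag{11}
$$

It remains to find one interval with an exponentially large determinant.

Write $V=A/D$, with $A=A_0+2A_1\cos2\pi\theta$ and $D=D_0+2D_1\cos2\pi\theta$. In the first case, $D=1-\alpha\cos2\pi\theta$ and $A_1=(\lambda+\alpha z)/2$. In the second, $D=d$ and $A_1=2$.

The determinant $\Delta_p(\theta)=\det(DT+A)_{[1,p]}$ is a trigonometric polynomial of degree $p$. Its coefficient of $e^{2\pi ip\theta}$ has modulus

$$
|\det(D_1T+A_1)_{[1,p]}|=\left|\frac{r_+^{p+1}-r_-^{p+1}}{r_+-r_-}\right|\ge c|r_+|^p.
$$

Here $r_\pm$ are the roots of $r^2-A_1r+D_1^2$, and $|r_-/r_+|$ stays below a constant less than one for small $y$.

Let $Q(X)=\prod_{l=-p}^{p-1}(X-e^{2\pi il\beta})=\sum_{j=0}^{2p}Q_jX^j$. In the sum $\sum_jQ_j\Delta_p(\theta+j\beta)$, only the top harmonic survives. It is multiplied by a factor of modulus $\prod_{l=1}^{2p}|2\sin\pi l\beta|$.

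This factor is $e^{o(p)}$, by Koksma's inequality applied to $\ln|2\sin\pi x|$ truncated below at $-C\ln p$. Equidistribution also gives $|Q_j|\le\max_{|X|=1}|Q(X)|\le e^{o(p)}$. Hence, uniformly in $\theta$,

$$
\max_{0\le j\le2p}|\Delta_p(\theta+j\beta)|\ge|r_+|^pe^{-o(p)}.
$$

At $y=0$, the quantity $\ln|r_+|-\int\ln|D|$ equals $\Lambda$ in the first case and $-\Lambda$ in the second, so it is positive. It stays positive if $|D|$ is replaced by $|D|_{y=0}+\epsilon$ with small $\epsilon$. For small $y$, this continuous positive function bounds $|D|$.

By equidistribution, any product of $p$ consecutive values of $|D|$ is therefore at most $C|r_+|^pe^{-cp}$. So some $I=[j+1,j+p]$ with $0\le j\le2p$ has $|\det(T+V)_I|\ge ce^{cp}$. Taking $p=\lfloor(n-1)/3\rfloor$ in Eq. (11) proves the lemma. ∎

Neither Lemma 1 nor (F2) applies at the mobility edge. There we use a bound valid for every nearest-neighbor chain. Unlike the usual decay estimates for density matrices [13], it needs no gap. We have not found it in the literature.

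**Lemma 2.** *Let $J$ be a bounded real symmetric tridiagonal operator on $\ell^2(\mathbb Z)$ with nonzero hoppings. For every $m\ge1$,*

$$
\sum_{j=1}^m|(\operatorname{sgn}J)(j,j+m)|\le8. \tag{12}
$$

*Proof.* The claim is trivial for $m\le3$, so let $m\ge4$. Write $[X]=\sum_{j=1}^m|X(j,j+m)|$ and $\mathcal G_y=(J-iy)^{-1}$. The rank-one argument behind Eq. (10) gives $[\mathcal G_y]\le1/y$.

We count the low-energy states in $I_j=[j,j+m]$ by

$$
\phi_j(y)=y\sum_{l\in I_j}\operatorname{Im}\mathcal G_y(l,l)=\sum_{l\in I_j}\frac{y^2}{J^2+y^2}(l,l).
$$

This function is continuous and nondecreasing, with $\phi_j(0^+)\le\dim\ker J\le1$ and $\phi_j(\infty)=m+1$. We can thus choose $\eta>0$ with $\min_{1\le j\le m}\phi_j(\eta)=4$. Let the minimum be attained at $j_*$. We split the integral $\operatorname{sgn}J=\frac2\pi\int_0^\infty\operatorname{Re}\mathcal G_y\,dy$ at $y=\eta$.

*The range $y\ge\eta$.* For $i\le l\le k$, the resolvent satisfies $\mathcal G(i,l)\mathcal G(l,k)=\mathcal G(i,k)\mathcal G(l,l)$. With $k=j+m$, it follows that

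$$
\frac{(\mathcal G^2)(j,k)}{\mathcal G(j,k)}=\sum_{l\in I_j}\mathcal G(l,l)+\sum_{l<j}\frac{\mathcal G(l,j)^2}{\mathcal G(j,j)}+\sum_{l>k}\frac{\mathcal G(k,l)^2}{\mathcal G(k,k)}.
$$

Each of the last two sums has modulus at most $1/y$, because $\sum_l|\mathcal G(l,j)|^2=\operatorname{Im}\mathcal G(j,j)/y$. Since $\partial_y\mathcal G=i\mathcal G^2$,

$$
y\,\partial_y\ln|\mathcal G_y(j,j+m)|\le2-\phi_j(y)\le-2.
$$

Thus $[\mathcal G_y]\le(\eta/y)^2[\mathcal G_\eta]\le\eta/y^2$. The integral over $y\ge\eta$ is at most 1.

*The range $y\le\eta$.* Put $\Phi=\eta^2/(J^2+\eta^2)=\eta\operatorname{Im}\mathcal G_\eta$. Then

$$
\int_0^\eta\operatorname{Re}\mathcal G_y\,dy=\eta\operatorname{Re}\mathcal G_\eta+\Phi\,r(J/\eta),
$$

where $r(X)=(1+X^2)\arctan(1/X)-X$ and $r(0)=0$. The function $r$ is odd and decreases from $\pi/2$ to $0$ on $X>0$. The first term contributes at most 1.

For the second term, restrict the rows of $\Phi$ to $I_{j_*}$. Its diagonal block is positive with trace 4. The blocks to the left and right each have trace norm at most 1, by the rank-one property. With rows so restricted, $\Phi\,r(J/\eta)$ has trace norm at most $3\pi$.

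Every pair $(j,j+m)$ has an endpoint in $I_{j_*}$, namely $j$ if $j\ge j_*$ and $j+m$ otherwise. Since the operator is symmetric, we can use that endpoint as the row index. The rows and columns obtained are distinct, so $[\Phi\,r(J/\eta)]\le3\pi$.

Altogether, $[\operatorname{sgn}J]\le\frac2\pi(2+3\pi)<8$. ∎

### B. Fourier coefficients of the charge profile

Let $\chi$ be the indicator function of the interval of length $\nu$ centered at $\theta=1/2$. It is the charge profile of the chain without hopping, and its Fourier coefficients are

$$
\chi_m=(-1)^m\frac{\sin\pi m\nu}{\pi m}.
$$

**Theorem 1.** *Let $E_F\in\Sigma$ and $m\ge1$.*

*(i) If $\mu<2$ and $\beta$ is Diophantine, then $|\rho_m|\le Ce^{-cm}$.*

*(ii) If $\mu>2|\alpha|$, which includes the mobility edge, then $|\rho_m|\le C/m$ for every irrational $\beta$. For $\alpha=0$, one can take $C=4$.*

*(iii) If $\mu>2$ and $\beta$ is Diophantine, then*

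$$
|\rho_m-\chi_m|\le C\,\|m\beta\|\,\frac{\ln^2(2m)}{m}. \tag{13}
$$

The factor $\|m\beta\|$ in Eq. (13) is essential, because it cancels the small denominator in Eq. (6).

*Proof of (i).* Lemma 1 and Eqs. (8) and (9) give $|\hat G_m|\le Cy^{-4}e^{-cm}$ for $y\le y_0$. In Eq. (3), use this bound for $e^{-cm/6}\le y\le y_0$, Eq. (5) for smaller $y$, and Eq. (4) for larger $y$. All three contributions are exponentially small. ∎

*Proof of (ii).* Let $d_0$ and $W_0$ be the values of $d$ and $W$ at $y=0$. Since $d_0\ge\mu-2|\alpha|>0$, Lemma 2 applies to

$$
J=\frac1{2\lambda}d_0(T+W_0)d_0.
$$

Put $q=d_0/d=1+O(y)$. From $W-W_0=-2i\lambda y/(dd_0)$, we get

$$
2\lambda\,d^{-1}K_x\,d^{-1}=q\,(J-iyq)^{-1}q.
$$

For $y\le1$, the middle factor has norm at most $C/y$. By the resolvent identity, the right-hand side differs from $\mathcal G_y=(J-iy)^{-1}$ by $O(1)$ in norm. For $y\ge1$, both $\tilde G_x$ and $\mathcal G_y$ equal $i/y+O(y^{-2})$.

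The off-diagonal block of $\tilde G_x-\mathcal G_y$ has rank at most two. Hence $[\tilde G_x-\mathcal G_y]\le C/(1+y^2)$, uniformly in $m$ and $x$. Equations (3) and (8) now give

$$
m\rho_m=-\frac12\int\sum_{j=1}^m(\operatorname{sgn}J)(j,j+m)\,dx+O(1).
$$

Lemma 2 bounds the first term by 4. For $\alpha=0$, we have $\tilde G_x=\mathcal G_y$ and the error term vanishes. ∎

Part (iii) rests on a Floquet representation of the dual chain, which we prove in the Appendix.

**Lemma 3.** *Under the assumptions of (iii), there are a function $w(z)$, analytic in the upper half-plane, and 1-periodic functions $F_z(t)$ such that, for $0<y\le y_0$,*

$$
\hat G_m=e^{mw}F_z(m\beta)\quad(m\ge1),\qquad
w'(z)=F_z(0)=\hat G_0+\int\frac\alpha d\,dx. \tag{14}
$$

*They have the following properties.*

*(a) The rate $\gamma=-\operatorname{Re}w$ is positive.*

*(b) $F_z$ is analytic and bounded by $y^{-C}$ in a strip $|\operatorname{Im}t|\le c$ that does not depend on $y$.*

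*(c) $e^{w}\to-e^{i\pi\nu}$ as $y\to0$.*

*Proof of (iii).* We may take $m$ large. Put $y_1=m^{-(\tau+1)/s}$, and first let $y_1\le y\le y_0$.

By (b), $F_z=F^{(1)}+F^{(2)}$, where $F^{(1)}$ is a trigonometric polynomial of degree at most $C\ln m$. The remainder $F^{(2)}$ and its derivative are at most $1/m$ on the real line.

Equations (10) and (14) give

$$
|F_z(l\beta)|\le\frac{2e^{m\gamma}}{my}\qquad(m/2\le l\le m).
$$

By the Diophantine condition, these points $l\beta$ are $Cm^{-1/\tau}$-dense modulo 1. Bernstein's inequality states that $\sup|\partial_tF^{(1)}|\le C\ln m\,\sup|F^{(1)}|$. Since $m^{-1/\tau}\ln m\to0$, it implies that $\sup|F^{(1)}|$ is at most twice its maximum over the points $l\beta$. Using Bernstein's inequality again,

$$
\sup_{t\in\mathbb R}|\partial_tF_z(t)|\le\frac{Ce^{m\gamma}\ln m}{my}.
$$

Consequently,

$$
|\hat G_m-e^{mw}w'|=e^{-m\gamma}|F_z(m\beta)-F_z(0)|\le C\|m\beta\|\frac{\ln m}{my}.
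$$

The integral of this bound over $[y_1,y_0]$ is at most $C\|m\beta\|\ln^2m/m$.

For $y<y_1$, Eqs. (5) and (14) give $|\hat G_m|+|w'|\le Cy^{s-1}$. This range contributes at most $Cm^{-\tau-1}\le C\|m\beta\|/m$. The range $y>y_0$ is exponentially small by Eq. (4).

Up to the error in Eq. (13), $\rho_m$ is therefore the integral of a total derivative,

$$
-\frac1\pi\operatorname{Re}\int_0^{y_0}e^{mw}w'\,dy
=\frac{1}{\pi m}\operatorname{Im}\left[e^{mw(E_F+i0)}-e^{mw(E_F+iy_0)}\right].
$$

The first term is $\chi_m$ by (c). The second is exponentially small by (a). ∎

### C. Hyperuniform charge distributions

We now convert these coefficients into window variances. Define

$$
B_\nu(R)=\frac1{\pi^4}\sum_{1\le m\le R}\frac{\sin^2\pi m\nu}{m^2\|m\beta\|^2}, \tag{15}
$$

which contains neither $\lambda$ nor $\alpha$.

**Theorem 2.** *Let $\beta$ be badly approximable.*

*(a) For all $\lambda$, $\alpha$ and $E_F$, we have $\sigma^2(R)=O(\ln R)$. The charge is always hyperuniform and never of class III.*

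*(b) If $E_F\notin\Sigma$ or $\mu<2$, the charge is of class I and $Z(k)\le Ce^{-c/k}$.*

*(c) If $E_F\in\Sigma$ and $\mu>2$, then $\sigma^2(R)$ differs by $O(1)$ from the variance of the sequence $\chi(\theta+j\beta)$, and*

$$
\bar B(R)=B_\nu(R)+O(1). \tag{16}
$$

*The charge is then of class I if and only if $\nu\in\mathbb Z+\beta\mathbb Z$.*

*(d) Let $\Omega(R)\to\infty$ arbitrarily slowly. There is a dense $G_\delta$ set of fillings for which, in case (c), $\bar B(R)\to\infty$ but $\liminf\bar B(R)/\Omega(R)=0$.*

*Proof.* For $M\le m<2M$, the points $m\beta$ modulo 1 are at least $c/M$ from each other and from 0. Sums over this range therefore satisfy

$$
\begin{gathered}
\sum\min(R^2,\|m\beta\|^{-2})\le CM\min(M,R),\\
\sum\|m\beta\|^{-1}\le CM\ln2M,\qquad\sum\|m\beta\|^{-3}\le CM^3.
\end{gathered}\tag{17}
$$

(a) Theorem 1 and the gapped case give $|\rho_m|\le C/m$ for all parameters. By Eqs. (6) and (17), each dyadic range contributes at most $C\min(1,R/M)$. The total is $O(\ln R)$.

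(b) By Eqs. (6) and (7), $\bar B(R)=2\sum_{m\ge1}\rho_m^2\Psi_R(m\beta)+\nu^2/6+o(1)$. Here $\Psi_R(x)$ is the running average of the linear interpolation in $\ell$ of $\sin^2\pi\ell x/\sin^2\pi x$. Summing a geometric series gives

$$
\Psi_R(x)=\frac1{2\sin^2\pi x}+O\!\left(\frac1{R\|x\|^3}\right),\qquad
\Psi_R(x)\le C\min(R^2,\|x\|^{-2}).
$$

For exponentially decaying $\rho_m$, dominated convergence shows that $\bar B$ has a finite limit. The condition $2\pi\|m\beta\|\le k$ forces $m\ge c/k$, which gives the bound on $Z$.

(c) Parts (ii) and (iii) of Theorem 1 give $|\rho_m^2-\chi_m^2|\le C\|m\beta\|\ln^2(2m)/m^2$. By Eq. (17),

$$
\sum_{m\ge1}\frac{|\rho_m^2-\chi_m^2|}{\|m\beta\|^2}<\infty.
$$

Replacing $\rho_m$ by $\chi_m$ thus changes $\sigma^2$ by $O(1)$.

In $\sum\chi_m^2\Psi_R(m\beta)$, Eq. (17) shows that the terms with $m>R$ sum to $O(1)$. So do the errors $O(R^{-1}\|m\beta\|^{-3})$ in the terms with $m\le R$. Finally, $1/\sin^2\pi x-1/(\pi\|x\|)^2$ is bounded. This proves Eq. (16).

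The criterion for class I follows from Petersen's theorem [14]: the series (15) converges if and only if $\nu\in\mathbb Z+\beta\mathbb Z$.

(d) For each $n$, the set of $\nu$ with $B_\nu(R)<\Omega(R)/n$ for some $R>n$ is open. It contains the dense set $\mathbb Z+\beta\mathbb Z$. Intersect these sets over $n$ and remove the countable set $\mathbb Z+\beta\mathbb Z$. Baire's theorem and (c) give the claim. ∎

Gaps occur only at fillings in $\mathbb Z+\beta\mathbb Z$ [15], so the fillings in (d) are gapless. Taking $\Omega=\ln R$ shows that the rule of Ref. [4], that gapless localized phases are of class II, has uncountably many exceptions. We show next that it does hold at all rational fillings and at almost every filling.

### D. Phase transition

Let $\beta=(\sqrt5-1)/2$ and $\varphi=1/\beta$. We characterize the phases by $b=\lim_{R\to\infty}\bar B(R)/\ln R$, which vanishes for $\mu<2$ by Theorem 2(b).

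**Theorem 3.** *Let $\mu>2$. For every rational $\nu\in(0,1)$,*

$$
\bar B(R)=b(\nu)\ln R+O(1),
$$

*where $b(\nu)>0$ is independent of $\lambda$ and $\alpha$. In particular,*

$$
b(\tfrac12)=\frac1{12\sqrt5\ln\varphi}\simeq0.0774,\qquad
b(\tfrac13)=b(\tfrac23)=\frac2{27\sqrt5\ln\varphi}\simeq0.0688. \tag{18}
$$

*For Lebesgue-almost every $\nu$, the limit $b$ exists and equals $1/(15\sqrt5\ln\varphi)\simeq0.0620$.*

*Proof.* By Eq. (16), it suffices to evaluate $B_\nu$. We follow Beck's treatment of such sums [16].

To each $m\ge1$, associate $\xi=m\beta-n$ with $|\xi|=\|m\beta\|$. Up to sign, this lists once every element of $\mathbb Z[\beta]$ with $0<|\xi|<1/2$. The conjugate is $\xi'=\xi-\sqrt5m$, and the norm is $N=|\xi\xi'|$. Hence

$$
\frac1{m^2\|m\beta\|^2}=\frac5{N^2}+O(m^{-2}).
$$

Every nonzero ideal $\mathfrak a$ of $\mathbb Z[\beta]$ is principal, and the units are $\pm\beta^j$. The generators of $\mathfrak a$ with modulus below $1/2$ are $\pm\xi_0\beta^j$, where $j\ge0$ and $\beta/2\le|\xi_0|<1/2$.

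Their coefficients $m_j$ obey $m_{j+2}=m_j-m_{j+1}$, and $|m_j|$ lies between fixed multiples of $N\varphi^j$. The condition $|m_j|\le R$ therefore selects the range $j\le\ln R/\ln\varphi$, up to $O(\ln2N)$ indices. This error is summable over ideals with weight $N^{-2}$.

For rational $\nu$, the sequence $\sin^2\pi m_j\nu$ is periodic. Denoting its mean by $\omega_\nu(\mathfrak a)$, we obtain $B_\nu=b(\nu)\ln R+O(1)$ with

$$
b(\nu)=\frac5{\pi^4\ln\varphi}\sum_{\mathfrak a}\frac{\omega_\nu(\mathfrak a)}{N(\mathfrak a)^2}. \tag{19}
$$

For the unit ideal, consecutive $m_j$ are coprime, so $b(\nu)>0$. The sum $\sum_{\mathfrak a}N^{-2}$ is the Dedekind zeta value $\zeta_{\mathbb Q(\sqrt5)}(2)=2\pi^4/(75\sqrt5)$. Setting $\omega_\nu=1$ in Eq. (19) would thus give $b_0=2/(15\sqrt5\ln\varphi)$.

For $\nu=1/3$ or $2/3$, we reduce modulo 3. This gives the field with nine elements, whose multiplicative group is generated by $\beta$. If $3\nmid\mathfrak a$, then six of every eight $m_j$ are prime to 3, so $\omega_\nu=\frac68\cdot\frac34=\frac9{16}$. Otherwise $\omega_\nu=0$. Hence $b=\frac9{16}(1-\frac1{81})b_0=\frac59b_0$.

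For $\nu=1/2$, the same argument in the field with four elements gives $b=\frac23(1-\frac1{16})b_0=\frac58b_0$.

For almost every $\nu$, each of the countably many sequences $m_j\nu$ is equidistributed modulo 1, by Weyl's theorem. Dominated convergence then gives $b=b_0/2$. ∎

Thus $b$ is an order parameter with a universal jump. At a fixed rational filling, it is zero throughout the extended phase and equals $b(\nu)$ throughout the localized phase. Equation (18) gives the asymptotic mean value of the slope that Ref. [4] estimates at finite $R$ for $\nu=2/3$.

## IV. DISCUSSION

Equation (13) has a simple meaning in real space. Dividing $\rho_m-\chi_m$ by $e^{2\pi im\beta}-1$ leaves a square-summable sequence. Hence, for almost every phase,

$$
n_j=\chi(\theta+j\beta)+g(\theta+(j+1)\beta)-g(\theta+j\beta),\qquad g\in L^2. \tag{20}
$$

The density is a classical pattern of zeros and ones plus a polarization charge. The polarization contributes to a window only at its two ends. This agrees with the familiar labeling of localized eigenstates by the phase through duality [3,17]. Equation (20) shows that the picture holds for the charge even when extended and critical states lie below $E_F$.

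On the extended side, $Z(k)$ vanishes faster than every power. The $k^6$ line drawn in Ref. [4] therefore cannot describe the asymptotic behavior. For $\alpha=0$, Theorem 1(i) can also be deduced by duality from exponential dynamical localization [18]. Our proof covers $\alpha\neq0$, where the Fermi sea may contain a mobility edge.

Theorem 1 also supplies the hypotheses of Ref. [6] in the localized phase. Let $\beta$ be Diophantine, and put $\tau_*=\limsup_m\ln\|m\beta\|^{-1}/\ln m$. Jeon and Sakai showed that $\liminf_{k\to0}\ln Z(k)/\ln k=2/\tau_*$ under two assumptions: $|\rho_m|\le C/m$ for all $m$, and $|\rho_m|\ge c/m$ along a sequence realizing $\tau_*$.

The first assumption is Theorem 1(ii). By Eq. (13), the second holds whenever $\|m\nu\|$ does not tend to zero along such a sequence, which is true for almost every $\nu$. The loss of hyperuniformity that they predicted for $\tau_*>2$ thus does occur in the localized phase. At the same frequencies, the extended phase remains of class I by Theorem 1(i).

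Two statements of Ref. [4] are not established here. First, at $\mu=2$ we prove logarithmic growth only as an upper bound, so class II at the mobility edge remains a numerical finding. Second, we do not address the order of the singularity in the total energy.

## V. SUMMARY AND OUTLOOK

We have derived the Fourier tail of the charge profile in the gapless phases of the GAA model. For badly approximable frequencies, the charge is hyperuniform for all parameters. Extended states at the Fermi energy give class I. Localized states give the fluctuations of a classical sequence, up to a bounded term. This yields a universal jump at the mobility edge and a residual set of fillings outside the three standard classes.

The main open problem is a matching lower bound at the mobility edge, together with the value of $b$ there. Another is the extension to potentials whose dual does not reduce to a nearest-neighbor chain. Lemma 2 uses no quasiperiodicity, and it may also be useful for disordered and substitutional chains.

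## APPENDIX: FLOQUET REPRESENTATION OF THE DUAL CHAIN

Here we prove Lemma 3. Let $\mu>2$, and put $Y=\ln(1/y)\ge1$ for $y\le y_0$.

### 1. Basic identities

Define $g_0(x)=K_x(0,0)$, $g_1(x)=K_x(0,1)$ and $M=g_1/g_0$. Then $-M$ is the $(1,1)$ element of the inverse of $(T+W)_{[1,\infty)}$. The resolvent identity gives

$$
K_x(0,m)=g_0(x)\prod_{l=0}^{m-1}M(x+l\beta), \tag{A1}
$$

$$
M(x)+\frac1{M(x-\beta)}+W(x)=0, \tag{A2}
$$

$$
g_0(x+\beta)=M(x)^2g_0(x)-M(x). \tag{A3}
$$

Since $W$ is even, $g_0$ is even and $g_1(x)=g_1(-x-\beta)$. Therefore

$$
g_0(x)M(x)=g_0(x+\beta)M(-x-\beta). \tag{A4}
$$

For real $x$, we have $|W|\le C$ and $\operatorname{Im}W\le-cy$. These imply $\operatorname{Im}g_0\ge cy$ and $\operatorname{Im}M\le-cy$. Thus $g_0$ and $g_1$ have winding number zero and modulus at least $cy^2$ on the real line.

By Lemma 1 and Eq. (8), the $n$th Fourier coefficient of $\tilde G_x(0,m)$ is at most $Cy^{-2}e^{-c|n|}$. By Eq. (9), $g_0$ and $g_1$ are then analytic and bounded by $Cy^{-2}$ in a strip $|\operatorname{Im}x|\le h$, with $h$ independent of $y$. We take $h$ so small that $|d|\ge c$ in this strip.

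For all $z$ in the upper half-plane, define $w(z)=\int\ln M\,dx$ with $\arg M\in(-\pi,0)$.

### 2. Factoring out the zeros

Let $g$ be $g_0$ or $g_1$. We have $\ln|g|\le CY$ in the strip and $\ln|g|\ge-CY$ on the real line. By Jensen's formula, $g$ has at most $CY$ zeros per period in $|\operatorname{Im}x|<h/2$.

For a nonreal point $x_0$, put $f_{x_0}(x)=1-e^{\pm2\pi i(x-x_0)}$. We choose the sign so that the exponential has modulus below 1 for real $x$. Then $\ln f_{x_0}$ is periodic with mean zero on the real line, and $f_{x_0}(x+\beta)=f_{x_0-\beta}(x)$.

Let $\Pi_g$ be the product of $f_{x_0}$ over the zeros just counted. In $|\operatorname{Im}x|<h/2$, we can write $g=\Pi_ge^{\psi_g}$ with $\psi_g$ analytic and periodic.

On $|\operatorname{Im}x|=h$, each factor of $\Pi_g$ has modulus at least $c$. The maximum principle applied to $g/\Pi_g$ gives $\operatorname{Re}\psi_g\le CY$. On the real line, each factor has modulus at most 2, so $\operatorname{Re}\psi_g\ge-CY$ there. The Borel–Carathéodory inequality, on discs centered at real points, now yields

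$$
|\partial_x\psi_g|\le CY\qquad(|\operatorname{Im}x|\le h/4). \tag{A5}
$$

### 3. The Floquet solution

Equation (A2) extends to the strip, where $W$ is analytic. Hence $M$ has a pole at $x_0$ exactly when it has a zero of the same order at $x_0-\beta$.

Let $\Pi$ be the product of $f_{x_0}$ over the poles of $M$ in $|\operatorname{Im}x|<h/2$. These are zeros of $g_0$, so there are at most $CY$ of them. Comparing zeros and poles gives $\Pi_{g_1}(x)/\Pi_{g_0}(x)=\Pi(x+\beta)/\Pi(x)$. With a suitable branch, $\psi_{g_1}-\psi_{g_0}$ has mean $w$.

Let $\psi$ be the mean-zero solution of

$$
\psi(x+\beta)-\psi(x)=\psi_{g_1}(x)-\psi_{g_0}(x)-w.
$$

Solving by Fourier series, Eq. (A5) and the Diophantine condition give $|\psi|\le CY$ for $|\operatorname{Im}x|\le h/8$. The function $u=\Pi e^\psi$ then satisfies

$$
M(x)=e^w\,\frac{u(x+\beta)}{u(x)},\qquad|u|\le y^{-C}\quad(|\operatorname{Im}x|\le h/8). \tag{A6}
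$$

On the real line, $u$ has no zeros and $\int\ln|u|\,dx=0$.

By Eqs. (A4) and (A6), the continuous function $g_0(x)/[u(x)u(-x)]$ is invariant under $x\to x+\beta$. It is thus a constant $\kappa$, with $|\kappa|=\exp\int\ln|g_0|\,dx\le C/y$. Equation (A1) becomes

$$
K_x(0,m)=\kappa\,e^{mw}u(-x)u(x+m\beta).
$$

The left-hand side is square summable in $m$, so $\operatorname{Re}w<0$. This proves (a).

By Eqs. (8) and (9), $\hat G_m=e^{mw}F_z(m\beta)$ for $m\ge1$, where

$$
F_z(t)=2\lambda\kappa\int\frac{u(-x)\,u(x+t)}{d(x)\,d(x+t)}\,dx.
$$

Property (b) follows from Eq. (A6).

### 4. The Floquet exponent

The formula for $w'$ is an analog of the Johnson–Moser identity [19]. Differentiate Eq. (A2) in $z$, multiply by $g_0(x)$ and integrate. After a shift of $x$ in one term,

$$
\int\partial_zM(x)\left[g_0(x)-\frac{g_0(x+\beta)}{M(x)^2}\right]dx=-\int g_0\,\partial_zW\,dx.
$$

The bracket equals $1/M(x)$ by Eq. (A3). Hence $w'=2\lambda\int g_0d^{-2}\,dx$ for every $y>0$. This equals $\hat G_0+\int(\alpha/d)\,dx$ by Eq. (9), and it equals $F_z(0)$ for $y\le y_0$. This proves Eq. (14).

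Integrating along the vertical line, with principal logarithms, we find

$$
e^{w(z)}=-\frac{1}{1+\sqrt{1-\alpha^2}}\exp\left[\int\ln d\,dx-\int\ln(E-z)\,d\mathcal N(E)\right]. \tag{A7}
$$

The prefactor is fixed by the limit $y\to\infty$. For $\alpha\ne0$, we have $W\to-2/\alpha$ and $M\to\alpha/(1+\sqrt{1-\alpha^2})$, while the exponential tends to $-\alpha$. For $\alpha=0$, we have $M\sim\lambda/(2z)$, while the exponential behaves as $-\lambda/z$.

As $y\to0$, the second integral in Eq. (A7) tends to $L(E_F)-i\pi\nu$. Therefore

$$
e^w\to-e^{\Lambda-L(E_F)}e^{i\pi\nu}=-e^{i\pi\nu},
$$

where the last step is (F1). This proves (c). ∎
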